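# Pricing Locally Public Goods: A Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally public good benefits its buyer and her neighbors in a network. Feldman, Kempe, Lucier and Paes Leme (EC 2013) studied how to choose a single price for such a good so as to maximize the revenue in the worst equilibrium. They gave a constant approximation for general networks when values are uniform on $[0,1]$, and left open whether this extends to other regular distributions. We answer this question for every efficiently computable regular distribution $F$. If $F(t)=(t/b)^\alpha$ on $[0,b]$, the price $b/2$ is a $4$-approximation on every network. For every other $F$, the best ratio achievable in polynomial time on $n$ agents is $n/F^{-1}(1-1/n)$, up to a factor $n^\epsilon$, unless $\mathrm P=\mathrm{NP}$. We also give a constant approximation for networks of bounded neighborhood independence. The upper bounds for general regular distributions build on an equilibrium argument of Eden, Ezra and Feldman.

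## 1 Introduction

A household that buys a tall ladder will lend it to the houses next door. A laboratory that buys a microscope will let its collaborators use it. In both cases, a potential buyer may prefer to wait and hope that a neighbor pays. The seller typically posts one price for everyone, and has no control over which of the many resulting equilibria is played.

Feldman, Kempe, Lucier and Paes Leme [7] modeled this scenario as follows. There are $n$ agents on an undirected graph, with private values drawn independently from a regular distribution $F$. The seller posts a price, and the agents simultaneously decide whether to buy. An agent enjoys the good if she or a neighbor buys it. A price is evaluated by its revenue in the worst equilibrium.

They obtained constant approximations for complete graphs and for graphs in which all degrees are equal. For general graphs and values uniform on $[0,1]$, they found a curious situation. It is NP-hard to *estimate* the revenue of a given price within a factor $n^{1-\epsilon}$, and yet it is easy to *choose* a price, since $1/2$ is always a $4/e$-approximation. They left open whether a good price can be found on general graphs for other distributions. We settle this problem.

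### 1.1 Our contribution

Let $V(n)=F^{-1}(1-1/n)$. We call $F$ a *power distribution* if $F(t)=(t/b)^\alpha$ on $[0,b]$ for some $b,\alpha>0$. Table 1 illustrates our results.

**(a) Upper bounds.**

**Theorem (informal):** For a power distribution, the price $b/2$ is a $4$-approximation. For any regular distribution, the price $V(n)/2$ is an $O(n/V(n))$-approximation. If no neighborhood contains more than $\beta$ pairwise non-adjacent agents, a $50\beta$-approximate price can be computed in polynomial time.

The first claim follows from the scale invariance that also underlies the uniform case in [7]. The other two use an idea of Eden, Ezra and Feldman [6], who discount the prices of an ex-ante relaxation and argue by two cases. In any equilibrium, either an agent buys at least as often as the relaxation prescribes, or her equilibrium condition certifies that others buy often. We apply this argument in each neighborhood.

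**(b) Lower bounds.** Our main result is the following.

**Theorem (informal):** For every regular distribution that is not a power distribution, it is NP-hard to find a price that is an $n^{1-\epsilon}/V(n)$-approximation.

For example, the problem is easy for values uniform on $[0,1]$, and hard to approximate within $n^{1-\epsilon}$ for values uniform on $[0.01,1]$.

Since revenue is hard to estimate even in the easy cases, a reduction has to extract information from the price itself. For this we show that the total demand of a large clique stays near a known level, which can serve as a unit of measurement. We build subgraphs, called *sensors*, that measure the demand of an isolated pair of agents in this unit. For bounded supports, the measurement is asymptotically independent of the price exactly for power distributions. In every other case, the network can read the price and use it to choose which of several formulas to test.

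| Distribution | Achievable ratio | NP-hard ratio |
|---|---|---|
| Power | $4$ | – |
| Any other regular, bounded support | $O(n)$ | $n^{1-\epsilon}$ |
| Exponential | $O(n/\log n)$ | $n^{1-\epsilon}$ |
| Pareto with exponent $a>1$ | $O(n^{1-1/a})$ | $n^{1-1/a-\epsilon}$ |

*Table 1: Uniform pricing on general networks (Theorem 3.1, Corollary 3.3 and Theorem 4.1).*

### 1.2 Related work

The closest work is [7], discussed above. Eden et al. [6] extend its results on complete graphs to non-identical buyers, sequential sales and partial externalities. They also prove $n^{1-\epsilon}$ hardness on networks for *discriminatory* prices. There the price vector selects an independent set, which a single price cannot do. Indeed, their simultaneous instances have uniform values, for which our problem is easy.

Public goods on networks were studied by Bramoullé and Kranton [4]. The complexity of equilibria in complete-information versions of these games is studied in [8, 9, 11, 13]. These papers do not involve a seller.

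We use several standard tools. The ex-ante relaxation is from [2]. Replicating clause vertices to amplify a gap is familiar from the hardness of minimum maximal independent set [10]. The last step of our reduction is Selman's argument for P-selective sets [14], and its randomized variant prunes a list of prefixes in the style of [1, 3, 12].

### 1.3 Organization

Section 2 defines the model. Section 3 contains the upper bounds, and Section 4 the hardness results. Two proofs are deferred to Appendix A.

## 2 Models and preliminaries

**Distributions.** The distribution $F$ is atomless and is supported on an interval in $[0,\infty)$. Let $D(t)=1-F(t)$. For $q\in(0,1)$, let $t(q)$ be the price with $D(t(q))=q$, and let $\mu=t(1/2)$. Thus $V(n)=t(1/n)$, where $n\ge2$. We assume that $F$ is *regular*, meaning that $R(q)=q\cdot t(q)$ is concave.

Since $R$ is concave and non-negative, $R(q)\ge\frac{1-q}{1-q'}R(q')$ whenever $q'\le q$. In particular,
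$$R(q')\le 2R(q)\qquad\text{for } q'\le q\le 1/2, \tag{1}$$
and $t(q)\ge R(q)\ge(1-q)\mu$ for $q\ge1/2$. These two inequalities give, for all $t>0$,
$$D(t)\le \mu/t,\qquad F(t)\le t/\mu,\qquad t\cdot\min\{1,nD(t)\}\le 2V(n). \tag{2}$$

We call $F$ *computable* if two conditions hold. First, $F(t)$ can be evaluated to $B$ bits in time polynomial in $B$ and in the length of the rational $t$. Second, $|F(t)-F(t')|\le2^{-B}$ whenever $|t-t'|\le 2^{-\mathrm{poly}(B)}$. Throughout, $F$ is fixed, and the input is the graph.

**Equilibria.** Let $N(i)$ be the set of neighbors of $i$ in the graph $G$, and let $N[i]=N(i)\cup\{i\}$. At a price $p>0$, an equilibrium is a vector of thresholds satisfying
$$T_i=\frac{p}{\prod_{j\in N(i)}F(T_j)}\qquad\text{for all } i, \tag{3}$$
where $p/0=\infty$. An equilibrium always exists [6, 7]. Agent $i$ buys with probability $q_i=D(T_i)$, and the revenue is $p\sum_i q_i$.

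Let $W(G,p)$ be the infimum of the revenue over all equilibria, and let $\mathrm{OPT}(G)=\sup_pW(G,p)$. A price is a *$\rho$-approximation* if $W(G,p)\ge \mathrm{OPT}(G)/\rho$.

**Masses and loads.** The *mass* of agent $i$ is $x_i=-\ln(1-q_i)\in[0,\infty]$, so $q_i\le x_i$. We write $x(S)=\sum_{i\in S}x_i$, and similarly for other vectors. The *load* of $i$ is $y_i=x(N(i))$. Condition (3) becomes
$$x_i=\varphi(y_i),\qquad\text{where }\ \varphi(y)=-\ln F(pe^y). \tag{4}$$
The function $\varphi:[0,\infty]\to[0,\infty]$ depends on $p$, and is continuous and non-increasing. Since $q\le-\ln(1-q)\le2q$ for $q\le 1/2$, inequality (1) implies
$$\varphi(y+a)\le4e^{-a}\varphi(y)\qquad\text{whenever }\varphi(y)\le1/2\text{ and }a\ge0. \tag{5}$$

## 3 Pricing goods on general networks

### 3.1 Near optimal price for power distributions

**Theorem 3.1.** If $F(t)=(t/b)^\alpha$ on $[0,b]$, then $b/2$ is a $4$-approximation on every graph.

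**Proof.** Prices $p\ge b$ earn nothing, so write $p=be^{-\lambda}$ with $\lambda>0$. Then $\varphi(y)=\alpha(\lambda-y)^+$. Hence $x$ is an equilibrium if and only if $\chi=x/\lambda$ satisfies $\chi_i=\alpha(1-\chi(N(i)))^+$ for all $i$. This system does not depend on the price.

The revenue of a solution $\chi$ is $b\sum_ie^{-\lambda}(1-e^{-\lambda\chi_i})$. It is at most $b\sum_i\min\{1,\chi_i\}$ for every $\lambda$, and at least a quarter of this bound for $\lambda=\ln2$. Taking the infimum over $\chi$ completes the proof. ∎

### 3.2 A local ex-ante relaxation

We allow each closed neighborhood to buy at most one copy in expectation:
$$\mathrm{LP}(t)=\max\Big\{t\sum_iz_i\ :\ 0\le z_i\le D(t)\ \ \forall i,\quad z(N[j])\le1\ \ \forall j\Big\}.$$

**Lemma 3.2.** For every graph and every $t>0$, $W(G,t/2)\ge\mathrm{LP}(t)/6$.

**Proof.** Fix a feasible $z$, an equilibrium at price $t/2$, and an agent $i$.

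*Case 1:* $T_i\le t$. Then $q_i\ge D(t)\ge z_i$.

*Case 2:* $T_i>t$. By (3), $\prod_{j\in N(i)}(1-q_j)<1/2$, and so $q(N(i))>1/2$.

In both cases $z_i\le q_i+2z_i\,q(N(i))$. Summing over $i$ gives
$$\sum_iz_i\le\sum_iq_i+2\sum_jq_j\,z(N(j))\le3\sum_iq_i.\qquad∎$$

For $t=V(n)$, the vector $z\equiv1/n$ is feasible. By (2), no agent pays more than $\mu$ in expectation. This gives the following.

**Corollary 3.3.** The price $V(n)/2$ is a $6\mu n/V(n)$-approximation on every graph.

Let $\beta$ be the largest size of an independent set contained in some $N[j]$. For example, $\beta\le5$ in unit disk graphs.

**Theorem 3.4.** Given the quantiles $t(q)$, one can compute in polynomial time a price whose worst equilibrium earns at least $1/(50\beta)$ times the revenue of any equilibrium at any uniform price.

**Proof.** Choose $\hat t$ to maximize $\mathrm{LP}(t(q))$ over $q\in\{2^{-1},\dots,2^{-\lceil\log_2n\rceil}\}$, and post $\hat t/2$.

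We first show that $\mathrm{LP}(t)\le2\,\mathrm{LP}(\hat t)$ for every $t$. If $D(t)\in[q,2q]$ for a grid point $q$, then $t\le t(q)$, and halving a solution for $t$ makes it feasible for $t(q)$. Otherwise $D(t)$ is below the smallest grid point $q\le1/n$. Then (1) gives $\mathrm{LP}(t)\le ntD(t)\le2nR(q)\le2\,\mathrm{LP}(t(q))$.

Now fix an equilibrium at a price $p$. For integers $r\ge0$, let $U_r=\{i:q_i>0,\ r\le y_i<r+1\}$. Each $i\in U_r$ has $q_i\le D(pe^r)$ and $q(N[i])\le r+2$.

We bound $q(S)$ for $S=U_r\cap N[j]$ by the Caro–Wei argument [5]. Give each $i\in S$ an independent exponential clock of rate $q_i$. The agents whose clocks ring before those of all their neighbors in $S$ form an independent set, of expected size at least $q(S)/(r+2)$. Thus $q(S)\le\beta(r+2)$.

It follows that $q$, restricted to $U_r$ and divided by $\beta(r+2)$, is feasible for $\mathrm{LP}(pe^r)$. Therefore
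$$p\sum_iq_i\le2\beta\,\mathrm{LP}(\hat t)\sum_{r\ge0}(r+2)e^{-r}\le8.2\,\beta\,\mathrm{LP}(\hat t),$$
and Lemma 3.2 completes the proof. ∎

## 4 Hardness results for all other distributions

**Theorem 4.1.** Let $F$ be a computable regular distribution that is not a power distribution, and let $\epsilon\in(0,1)$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds an $n^{1-\epsilon}/V(n)$-approximate price on all sufficiently large graphs.

### 4.1 Cliques as a unit of measurement

Fix a price $p$ with $D(p)>0$. For an integer $K\ge1$, let $L_K(p)$ be the solution of
$$L=K\varphi(L),\qquad\text{or equivalently}\qquad F(pe^L)=e^{-L/K}.$$
The solution is unique and positive. It is continuous and non-increasing in $p$, and non-decreasing in $K$. We write $L=L_K(p)$ and $d=L_1(p)$. The quantity that our networks measure is
$$\xi=\xi_K(p)=d/L .$$

Let $\ell=\max\{0,\ln(\mu/p)\}$. Then
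$$\ell/2\le d\le L\le\ell+\ln K+1. \tag{6}$$
Indeed, if $p\le\mu$, then (2) gives $e^{-d}=F(pe^d)\le e^{d-\ell}$. Also, (2) gives $K\varphi(\ell+\ln K+1)\le2/e<1$.

Call a vertex *responsive* in a mass vector if it satisfies (4). The first part of the next lemma resembles the two-case argument of [6], stated for masses.

**Lemma 4.2.** Let $Q$ be a clique of responsive vertices, each of which receives load at most $a$ from outside $Q$, where $a\in[0,\infty]$.

1. If $|Q|=K$, then $x(Q)\ge L-a$.
2. If $|Q|=K$ and $Q$ is split into $m$ equal pieces, then the $m-1$ lightest pieces have total mass at most $L$.
3. If $|Q|=2$, then the smaller mass is at most $d$, and the larger is at least $d-a$.

**Proof.** (1) If all loads in $Q$ are at most $L$, then $x(Q)\ge K\varphi(L)=L$. If some load exceeds $L$, then $x(Q)\ge L-a$.

(2) Otherwise, the vertices of the heaviest piece have load above $L$. That piece then has mass at most $L/m$, and so does every other piece, a contradiction.

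(3) If both masses exceed $d$, then both are at most $\varphi(d)=d$. If both are below $d-a$, then both loads are below $d$, so both masses are at least $d$. Either way we have a contradiction. ∎

A sequence of prices $(p_K)$ is *sharp* if, with $\varphi$ and $L$ taken at $p_K$, we have $\liminf_KL>0$ and, for every fixed $\gamma\in(0,1]$,
$$K\varphi((1+\gamma)L)\to0\qquad\text{and}\qquad K\varphi((1-\gamma)L)/L\to\infty. \tag{7}$$

The next lemma is the only place where we use that $F$ is not a power distribution.

**Lemma 4.3.** For every $\sigma\in(0,1)$ there is a non-empty open interval $\Theta\subset(0,1)$ with the following property. For each $\theta\in\Theta$ there are a sharp sequence $(p_K)$ and a constant $\delta>0$ such that $\xi_K(p_K)\to\theta$, and $p_KD(e^\delta p_K)\ge K^{-\sigma}$ for all large $K$.

**Proof.** *Case 1: the support has a finite upper end $b$.* Fix $p=be^{-\lambda}$ with $\lambda>0$. Then $\varphi(y)=0$ exactly when $y\ge\lambda$. Hence $L_K(p)\to\lambda$, and the constant sequence $p_K=p$ is sharp. The revenue condition holds with $\delta=\lambda/2$.

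Moreover, $\xi_K(p)\to d/\lambda\in(0,1)$, and this limit is continuous in $p$. If it were a constant $\theta$, then $F(be^{-(1-\theta)\lambda})=e^{-\theta\lambda}$ for all $\lambda>0$, and $F$ would be a power distribution. So its range contains an open interval $\Theta$.

*Case 2: the support is unbounded.* Let $\Theta=(0,\sigma/5)$ and $\theta\in\Theta$. Here $\varphi$ is positive on $[0,\infty)$, so $L_K(\mu)\to\infty$, and $\xi_K(\mu)<\theta$ for large $K$. By (6), $\liminf_{p\to0}\xi_K(p)\ge1/2$. Hence some $p_K\le\mu$ has $\xi_K(p_K)=\theta$.

At this price, (6) gives $\ell\le2\theta(\ell+\ln K+1)$, and so $\ell\le4\theta(\ln K+1)$. Thus
$$p_KD(ep_K)\ge\mu(eK)^{-4\theta}D(e\mu)\ge K^{-\sigma}$$
for large $K$.

It remains to check sharpness. We have $L\ge L_K(\mu)\to\infty$ and $L=O(\log K)$, so eventually $\varphi(L)=L/K\le1/2$. By (5), $K\varphi((1+\gamma)L)\le4Le^{-\gamma L}\to0$. Finally, either $\varphi((1-\gamma)L)>1/2$ or (5) applies at $(1-\gamma)L$. Therefore
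$$K\varphi((1-\gamma)L)/L\ge\min\{K/(2L),\,e^{\gamma L}/4\}\to\infty.\qquad∎$$

### 4.2 The network

Fix $\sigma$ and an integer $k\ge2$. Choose an even $m\ge100$, with $\eta=1/m$, so large that $\Theta$ contains multiples $\theta_1<\dots<\theta_k$ of $\eta$ with $\theta_{j+1}-\theta_j=40\eta$. Let $h=16m$. Hidden constants below depend only on $F,\sigma,k$ and these choices.

We use four gadgets. Each has a family of vertex sets called *ports*, and only vertices in ports will have neighbors outside the gadget. Below, $K$ is a multiple of $m$, and $\theta\in(0,1)$ is a multiple of $\eta$.

- **Variable gadget.** There are two *sides*, one for each literal, and all edges between the sides are present. Each side is a disjoint union of $2h$ cliques of size $K$, grouped into $h$ ports of two cliques each.
- **Backup clique.** This is one clique, split into $h$ ports of $2hmK$ vertices each.
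- **Sensor $A(\theta)$**, which tests whether $\xi$ is above $\theta$. It is the disjoint union of a single edge and a $K$-clique split into $m$ equal pieces. A port consists of one endpoint of the edge and any $(1-\theta)m$ pieces.
- **Sensor $B(\theta)$**, which tests whether $\xi$ is below $\theta$. A *comb* is a $K$-clique split into $m$ equal pieces, together with $m$ further vertices called *tips*. Each tip is joined to all vertices of its own piece, and the tips are paired by a perfect matching. The sensor consists of $r=\lceil m/(1-\theta)\rceil$ disjoint combs. A port is the union of any $r$ of the $rm$ pieces.

Let $\Phi_1,\dots,\Phi_k$ be Boolean formulas on disjoint sets of variables. With new variables $u_1,\dots,u_k$, form
$$(u_1\vee\dots\vee u_k)\wedge\bigwedge_j(u_j\to\Phi_j).$$
By introducing auxiliary variables and copies of variables [15], convert this into a CNF formula $\Psi$ with at most three variables per clause and at most three clauses per variable. The conversion preserves the set of assignments to $u_1,\dots,u_k$ that extend to satisfying assignments. Then add the *sensor clauses*
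$$\neg u_j\vee A(\theta_j-30\eta)\quad(j>1),\qquad\qquad\neg u_j\vee B(\theta_j+30\eta)\quad(j<k).$$
Let $s$ be the total number of clauses.

The graph $G$ contains a gadget for each variable, a gadget for each sensor, and a separate backup clique for each clause. For each clause, consider every way of choosing one port from the side of each of its literals, one port of its sensor (if it has one), and one port of its backup clique. For each such choice, add an independent set of $M$ vertices, called a *group*, adjacent to exactly the vertices of the chosen ports.

Each gadget vertex is adjacent to at most $C$ groups, for a constant $C$ that does not depend on $K$, $M$ or the formulas. We set $K=CmM$. The number of vertices then satisfies $K\le n=O(sK)$.

We say that a price $p$ *fits slot $j$* if either $D(p)\le2/n$ or
$$\theta_j-28\eta\le\xi_K(p)\le\theta_j+28\eta,$$
where the lower bound is dropped for $j=1$ and the upper bound is dropped for $j=k$. Every price fits some slot. The next lemma is proved in Appendix A.

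**Lemma 4.4.** Given $G$ and a rational price, one can find a slot that the price fits in polynomial time.

### 4.3 Satisfiable formulas give low revenue

**Lemma 4.5.** If $\Phi_j$ is satisfiable and $p$ fits slot $j$, then $W(G,p)=O(s\,V(n))$.

**Proof.** If $D(p)\le2/n$, then by (2) the revenue is at most $npD(p)\le4V(n)$. So assume that $D(p)>2/n$. Fix a satisfying assignment of $\Psi$ in which $u_j$ is the only true variable among $u_1,\dots,u_k$. Let $\tau=\varphi((h+1)L)$. Call the price *steep* if $2hmK\tau<L$.

Partition the vertices into the following classes:

- each side of a variable gadget, and each backup clique;
- for each sensor, its $K$-clique vertices as one class and its remaining vertices as another;
- for each clause, all of its group vertices.

For any two classes, all vertices of the first have the same number of neighbors in the second.

Give each group vertex the cap $L/K$. If the price is steep, give each vertex on the side of a false literal the cap $\tau$. All other caps are infinite. The map $x\mapsto(\min\{\varphi(y_i),\mathrm{cap}_i\})_i$ is continuous on $[0,\infty]^n$ and preserves the set of vectors that are constant on classes. By Brouwer's theorem it has a fixed point $x$ in this set.

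Uncapped vertices are responsive in $x$. Each gadget vertex receives load at most $CM\cdot L/K=\eta L$ from the groups. We show that the capped vertices are responsive as well. For a group vertex, it suffices to show that its load is at least $L$.

*Case 1: the price is not steep.* The ports of a backup clique have equal masses. If this mass were below $L$, every load in the clique would be at most $(h+1)L$, and each port would have mass at least $2hmK\tau\ge L$. So each port has mass at least $L$, and every group vertex has load at least $L$.

*Case 2: the price is steep.* A false side has mass at most $2hK\tau<\eta L$. By Lemma 4.2(1), each clique on a true side has mass at least $(1-2\eta)L$. Thus each port of a true literal has mass at least $L$. A whole true side has mass at least $2h(1-2\eta)L\ge(h+1)L$, so the vertices of the opposite side are responsive.

The only clauses without a true literal are the sensor clauses of $u_j$.

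- For $A(\theta)$ with $\theta=\theta_j-30\eta$, we have $\xi\ge\theta+2\eta$. By parts 1 and 3 of Lemma 4.2, each port has mass at least $(\xi-\eta)L+(1-\theta)(1-\eta)L\ge L$.
- For $B(\theta)$ with $\theta=\theta_j+30\eta$, we have $\xi\le\theta-\eta$. All tips have the same mass, which is at most $d$ by Lemma 4.2(3). So each clique has mass at least $(1-\xi-\eta)L\ge(1-\theta)L$, and each port has mass at least $r(1-\theta)L/m\ge L$.

Again, every group vertex has load at least $L$.

In both cases $x$ is an equilibrium, and it remains to bound its revenue. A gadget vertex $i$ other than a tip or an endpoint of a sensor edge has at least $K-1$ neighbors of mass $x_i$. If $(K-1)x_i>L$, then (4) gives $x_i\le L/K$, a contradiction. Hence all but $O(1)$ vertices of $G$ have mass at most $2L/K$. The revenue is therefore at most $2pL\cdot n/K+O(\mu)$.

Let $t=pe^L$. Then $D(t)=1-e^{-L/K}\ge\frac12\min\{1,L/K\}$. By (2),
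$$pL=tLe^{-L}\le t\min\{1,L\}\le2t\min\{1,KD(t)\}\le4V(K)\le4V(n).$$
Since $n/K=O(s)$ and $\mu\le V(n)$, the lemma follows. ∎

### 4.4 Unsatisfiable formulas give high revenue

We now have to consider all equilibria, including asymmetric ones.

**Lemma 4.6.** Let $(p_K)$ be sharp. For all $K$ above a constant that does not depend on the formulas, every equilibrium of $G$ at price $p_K$ satisfies the following.

1. Each variable gadget and each backup clique has a port of mass at most $\eta L/8$.
2. If $\xi\le\theta-2\eta$, then $A(\theta)$ has a port of mass at most $(1-\eta)L$.
3. If $\xi\ge\theta+7\eta$, then $B(\theta)$ has a port of mass at most $(1-\eta)L$.

**Proof.** (1) Suppose that all ports have mass above $\eta L/8=2L/h$. Each vertex of the gadget is adjacent to all vertices of at least $h-1$ disjoint ports, so its load is at least $3L/2$. The gadget has $O(K)$ vertices, so by (7) its mass is $o(1)$. This contradicts $\liminf L>0$.

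(2) Take the lighter endpoint and the $(1-\theta)m\le m-1$ lightest pieces. By Lemma 4.2, their mass is at most
$$d+\frac{(1-\theta)m}{m-1}L\le(\xi+1-\theta+\eta)L\le(1-\eta)L.$$

(3) Suppose that there is no such port, and let $\zeta=(1-\eta)L/r$. Then fewer than $r$ pieces have mass at most $\zeta$. Hence in one of the $r$ combs, all pieces have mass above $\zeta$.

Pair the pieces of this comb according to the matching on its tips, and discard the pair containing a heaviest piece. By Lemma 4.2(2), one of the remaining $m/2-1$ pairs has mass at most $2L/(m-2)\le3\eta L$. By Lemma 4.2(3), one of the two tips of this pair has mass at least $(\xi-3\eta)L$. Let $P$ be the piece of that tip.

Since $r\le(m+1)/(1-\theta)$, the other pieces of the comb have total mass at least
$$(m-1)\zeta\ge(1-\theta)(1-\eta)\frac{m-1}{m+1}L\ge(1-\theta-3\eta)L.$$
So every vertex of $P$ has load at least $(1+\xi-\theta-6\eta)L\ge(1+\eta)L$. By (7), $x(P)=o(1)$, which contradicts $x(P)>\zeta$. ∎

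**Lemma 4.7.** If some $\Phi_j$ is unsatisfiable and $K$ is above a suitable constant, then $\mathrm{OPT}(G)\ge MK^{-\sigma}$.

**Proof.** Take $p=p_K$ and $\delta$ from Lemma 4.3 for $\theta_j$, so that $|\xi-\theta_j|\le\eta$ for large $K$. Fix any equilibrium at this price. In each variable gadget, choose a port of mass at most $\eta L/8$, and declare the literal of its side false. This defines an assignment.

We claim that some group has load at most $(1-\eta/2)L$. If the assignment violates a clause of $\Psi$, the light ports of its literals and of its backup clique give a group with load at most $\eta L/2$.

Otherwise, since $\Phi_j$ is unsatisfiable, some $u_i$ with $i\ne j$ is true. If $i>j$, then $\xi\le\theta_i-39\eta$, and Lemma 4.6(2) applies to $A(\theta_i-30\eta)$. If $i<j$, then $\xi\ge\theta_i+39\eta$, and Lemma 4.6(3) applies to $B(\theta_i+30\eta)$. The corresponding sensor clause has a group with load at most $(1-\eta)L+\eta L/4$. This proves the claim.

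By (7), and since $M=\Omega(K)$, this group has mass at least $M\varphi((1-\eta/2)L)\ge2L$. Each of its $O(K)$ neighbors therefore has load at least $2L$. By (7) again, their total mass is at most $\delta$ for large $K$. So each of the $M$ vertices of the group buys with probability at least $D(e^\delta p)$, and pays at least $K^{-\sigma}$ in expectation. ∎

### 4.5 From prices to satisfying assignments

**Proof of Theorem 4.1.** Take $\sigma=\epsilon/3$ and $M=\max\{M_0,\lceil s^{6/\epsilon}\rceil\}$ for a large constant $M_0$. The graph has polynomial size, and $s^2\le n^{\epsilon/3}$. The ratio between the bounds of Lemmas 4.7 and 4.5 is
$$\Omega\!\left(\frac{n^{1-\epsilon/3}}{s^2\,V(n)}\right)=\Omega\!\left(\frac{n^{1-2\epsilon/3}}{V(n)}\right).$$
For large $M_0$ we obtain the following.

> $(\ast)$ If some $\Phi_i$ is unsatisfiable, $\Phi_j$ is satisfiable, and $p$ fits slot $j$, then $W(G,p)<\mathrm{OPT}(G)\cdot V(n)/n^{1-\epsilon}$.

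Suppose that an algorithm as in the theorem exists, and take $k=2$. Given a formula $\Phi$, let $\Phi_1$ and $\Phi_2$ be obtained by fixing its first variable to false and to true, respectively, and renaming the other variables apart. Build $G$, run the algorithm, and use Lemma 4.4 to find a slot $j$ that its output fits. Discard $\Phi_j$ and continue with the other formula.

If exactly one of the two formulas is satisfiable, then by $(\ast)$ we discard the unsatisfiable one. So each step preserves satisfiability and removes a variable. This decides SAT in polynomial time. ∎

**Remark.** Take a satisfiable and an unsatisfiable formula of the same shape, in both orders. This gives two graphs of the same size, and by $(\ast)$ every price fails on one of them. Thus a price that depends only on $F$ and $n$ cannot achieve the ratio of Theorem 4.1, without any complexity or computability assumption.

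A seller could also draw her price at random and be evaluated in expectation. For this variant we do not determine the optimal ratio, but we rule out every constant. The proof is in Appendix A.

**Theorem 4.8.** Let $F$ be as in Theorem 4.1, and suppose that $V(n)\le n^{1-\Omega(1)}$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no constant $\rho$ for which a randomized polynomial-time algorithm achieves $\mathbb E[W(G,p)]\ge\mathrm{OPT}(G)/\rho$ on all graphs.

## References

[1] M. Agrawal and V. Arvind. Polynomial time truth-table reductions to P-selective sets. *Structure in Complexity Theory*, 1994.

[2] S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *FOCS*, 2011.

[3] R. Beigel, M. Kummer and F. Stephan. Approximable sets. *Information and Computation*, 1995.

[4] Y. Bramoullé and R. Kranton. Public goods in networks. *Journal of Economic Theory*, 2007.

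[5] Y. Caro. New results on the independence number. Technical report, Tel Aviv University, 1979. V. K. Wei. A lower bound on the stability number of a simple graph. Technical memorandum, Bell Laboratories, 1981.

[6] A. Eden, T. Ezra and M. Feldman. Pricing social goods. arXiv:1706.10009, 2017.

[7] M. Feldman, D. Kempe, B. Lucier and R. Paes Leme. Pricing public goods for private sale. *EC*, 2013. arXiv:1305.0085.

[8] M. Gilboa. A characterization of complexity in public goods games. arXiv:2301.11580, 2023.

[9] M. Gilboa and N. Nisan. Complexity of public goods games on graphs. arXiv:2207.04238, 2022.

[10] M. M. Halldórsson. Approximating the minimum maximal independence number. *Information Processing Letters*, 1993.

[11] M. Klimm and M. J. Stahlberg. Complexity of equilibria in binary public goods games on undirected graphs. arXiv:2301.11849, 2023.

[12] M. Ogihara. Polynomial-time membership comparable sets. *SIAM Journal on Computing*, 1995.

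[13] C. Papadimitriou and B. Peng. Public goods games in directed networks. arXiv:2106.00718, 2021.

[14] A. L. Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. *Mathematical Systems Theory*, 1979.

[15] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics*, 1984.

## A Missing proofs of Section 4

**Proof of Lemma 4.4.** Here "poly" means polynomial in $n$ and in the length of $p$. By estimating $D(p)$, we certify either $D(p)\le2/n$ or $D(p)\ge1/n$. In the first case $p$ fits every slot.

In the second case, $p\le\mu n$ by (2). Since $D(pe^d)=1-e^{-d}\le d$, either $d\ge1/(2n)$ or $F$ grows by at least $1/(2n)$ between $p$ and $pe^d$. By computability, $L\ge d\ge2^{-\mathrm{poly}}$. By (6), $L\le\mathrm{poly}$.

The numbers $d$ and $L$ are the roots of $y\mapsto F(pe^y)-e^{-y/J}$ for $J=1$ and $J=K$, respectively. These functions increase at rate at least $2^{-\mathrm{poly}}$ on the relevant range. Binary search therefore finds both roots to any polynomial number of bits, which gives $\xi$ within additive error $\eta$. Return the index $j$ for which $\theta_j$ is closest to the estimate. Since consecutive $\theta_j$ are $40\eta$ apart, $p$ fits this slot. ∎

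**Proof of Theorem 4.8.** Suppose that such an algorithm exists. Choose $\epsilon$ with $V(n)\le n^{1-2\epsilon}$ for large $n$. Use the construction from the proof of Theorem 4.1 with $k=\lceil8\rho\rceil$, and with $M_0$ so large that $V(n)/n^{1-\epsilon}\le1/(2\rho)$.

Let $\Phi$ be a satisfiable formula. We maintain a list of fewer than $k$ assignment prefixes of equal length, at least one of which extends to a satisfying assignment. In each round we extend every prefix by one bit in both ways, and then prune as follows while at least $k$ prefixes remain.

Take $k$ prefixes $a_1,\dots,a_k$ from the list. Let $\Phi_j$ express that $\Phi$ has a satisfying assignment extending $a_i$ for some $i\ne j$. Build $G$, run the algorithm independently polynomially many times, and compute a slot for each output. Delete the prefix whose slot occurs least often.

This step can break the invariant only if exactly one of the $k$ prefixes, say $a_i$, is extendable. In that case $\Phi_i$ is the only unsatisfiable formula. By $(\ast)$, an output assigned to any other slot earns less than $\mathrm{OPT}(G)/(2\rho)$. Hence slot $i$ occurs with probability at least $1/(2\rho)\ge4/k$. The least frequent slot has empirical frequency at most $1/k$, so by a Chernoff bound it equals $i$ only with exponentially small probability.

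Each round makes fewer than $k$ deletions. With high probability, the final list contains a satisfying assignment, which can be verified directly. Thus $\mathrm{SAT}\in\mathrm{RP}$. ∎
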